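\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathcal{F}}
\newcommand\Nb{\mathcal{N}}
\newcommand\Lb{\mathcal{L}}
\newcommand{\1}{{\mathbf 1}}

\title{Gibbs Delaunay-Voronoi tessellations: uniqueness and mixing for weak interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Many cellular structures, such as tissues and foams, are modelled by Gibbs point processes whose energy depends on the Delaunay or Voronoi tessellation of the points. The existence of these models in the whole space is well understood. Their uniqueness has remained open, even at high temperature, because the range of the interaction depends on the configuration and a single point can modify arbitrarily many cells. We prove, in any dimension, that there is exactly one tempered Gibbs measure when the potential is small on regular patterns, is not too negative elsewhere and grows at most polynomially. This holds at any activity if the temperature is high enough. Mild hardcore conditions on the edges, the circumradii and, in the plane, the angles are allowed. For bounded potentials the temperature threshold does not depend on the activity, and uniqueness also holds among all stationary Gibbs measures with finite intensity. We moreover obtain exponential mixing and a central limit theorem. The proof couples spatial birth-death processes of defects, and rules out infinite clusters of defects by a surgery based on Delaunay refinement.
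\end{abstract}

\section{Introduction}

Point processes that interact through their own tessellation go back to Ord's contribution to the discussion of Ripley (1977) and to Baddeley and M{\o}ller (1989). In these models, two points interact when their Voronoi cells touch, however far apart they are, and the energy may involve the volume or the shape of the cells. Such energies are natural for cellular structures. In an epithelium, for instance, each cell contributes through its area and its perimeter (Farhadifar et al., 2007). The existence of Gibbs measures of this type in the whole space was established under geometric restrictions by Bertin et al.\ (1999) and Dereudre (2008), for bounded triangle potentials by Dereudre and Georgii (2009), and in a general framework by Dereudre et al.\ (2012).

We are concerned in this article with their uniqueness. Without it, the parameters of a model may fail to determine its distribution, and a simulation in a large window may depend on the boundary condition. Dereudre and Lavancier (2011, Section 2.2) point out that uniqueness has not been proved for these models. To our knowledge this is still the case, even for a bounded potential at arbitrarily high temperature. There are three obstacles. First, the range is unbounded, since Delaunay edges cross any empty region, and lowering the activity makes these edges longer. Second, inserting one point can modify arbitrarily many cells, so that a small potential need not have a small effect uniformly in the boundary condition. Third, geometric hardcore conditions are not hereditary: removing a point from an allowed configuration may produce a forbidden one.

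Uniqueness has been widely studied for other Gibbs point processes. The available methods include cluster expansions (Ruelle, 1969), disagreement percolation (Hofer-Temmel and Houdebert, 2019; Betsch and Last, 2023; Hirsch et al., 2026), recursions on densities (Michelen and Perkins, 2023) and spectral gaps of birth-death dynamics (G\"obel et al., 2026). These results require either a pair potential on the complete graph, or a domination by a Poisson process in which the interactions do not percolate. They apply to a Delaunay model that has been truncated so as to be locally stable with a bounded range, but not to the original models. The criterion of Dobrushin and Pechersky (1983) copes with rare bad boundary conditions, but for a fixed range. For Delaunay interactions, the known results go in the opposite direction: multitype models have several phases when unlike points repel each other strongly (Bertin et al., 2004; Adams and Eyers, 2016, 2019; Adams and Horrigan, 2021).

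We describe in Section~\ref{sec:model} a class of potentials that contains the usual interactions on Delaunay edges, Delaunay triangles and Voronoi cells. We state in Section~\ref{sec:results} our uniqueness criterion. It covers the high temperature regime at any activity, and the low activity regime for short-range repulsions. It also covers the two Delaunay reference models of Dereudre and Lavancier (2011), in their homogeneous version, when the constraints are mild. We then deduce exponential mixing and the asymptotic normality of cell statistics.

The proofs are gathered in the supplementary material and have two steps. We divide the space into large cubes and regard a cube as a defect if it is empty or if its points are not well separated. The first step shows that exactly one Gibbs measure has no infinite cluster of defects. We represent the defects as the equilibrium of a spatial birth-death process (Preston, 1975), and we couple these processes for all regular boundary conditions by the clans of ancestors of Fern\'andez et al.\ (2001). The second step excludes infinite clusters. A Peierls argument does not apply directly, because an infinite cluster must be cut somewhere and the energy is not small along the cut. We show that some cuts are negligible compared with the part of the cluster that they enclose. We then restore the hardcore conditions along the cut by the mesh refinement of Ruppert (1995), randomised as in Chew (1997).

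\section{Gibbs Delaunay-Voronoi tessellations}\label{sec:model}

\subsection{Definition and notation}

Let $d\geq 2$ and let $\Omega$ be the set of locally finite subsets of $\R^d$ that meet every open half-space. This set is stable under the addition or removal of finitely many points. We denote by $\F_\Lambda$ the $\sigma$-algebra generated by the points in $\Lambda$, and by $\Pi_\Lambda$ the Poisson distribution on $\Lambda$ with intensity $z>0$, called the activity. A set of points is $t$-separated if all mutual distances exceed $t$.

Balls are open, and a ball is empty for $\eta\in\Omega$ if it contains no point of $\eta$. Two points of $\eta$ are neighbours if they lie on the boundary of an empty ball, that is, if their Voronoi cells intersect. The empty balls whose closure meets a given bounded set have bounded radii, since otherwise some half-space would be empty. Hence each point has finitely many neighbours. We write $\Nb_j(x,\eta)$ for the set of points within $j$ steps of $x\in\eta$ in this graph, including $x$.

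Fix $k\geq1$. A potential is a function of the form
\[\psi(x,\eta)=\Psi(\Nb_k(x,\eta)-x),\qquad x\in\eta,\]
where $\Psi$ is measurable, bounded from below and possibly equal to $+\infty$. The set $\Nb_k(x,\eta)$ determines the Voronoi cells and the Delaunay simplices of all points of $\Nb_{k-1}(x,\eta)$. We measure their size by $\rho(x,\eta)$, the largest radius of an empty ball having a point of $\Nb_{k-1}(x,\eta)$ on its boundary. The configuration $\eta$ is allowed if $\psi(x,\eta)<\infty$ for all $x\in\eta$.

For a bounded Borel set $\Lambda$ and a finite $\zeta\subset\Lambda$, we write $\zeta\eta=\zeta\cup(\eta\setminus\Lambda)$. There are only finitely many $x\in\eta\setminus\Lambda$ for which $\Nb_k(x,\zeta\eta)$ depends on $\zeta$. Indeed, in the configuration $\eta\setminus\Lambda$, such a point is within $k-1$ steps of the boundary of an empty ball whose closure meets $\Lambda$. If $\eta$ is allowed and $\eta'$ differs from $\eta$ by finitely many points, we may thus set
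\[H(\eta'|\eta)=\sum_{x\in\eta'}\psi(x,\eta')-\sum_{x\in\eta}\psi(x,\eta),\]
where the common points with the same $\Nb_k$ in both configurations are omitted. The Gibbs distribution in $\Lambda$ is
\[\gamma_\Lambda(d\zeta|\eta)=\frac{1}{Z_\Lambda(\eta)}\,e^{-H(\zeta\eta|\eta)}\,\Pi_\Lambda(d\zeta).\]
The normalising constant is finite, and $\gamma_\Lambda$ depends on $\eta$ only through $\eta\setminus\Lambda$. A Gibbs measure is a probability on the allowed configurations such that, for every $\Lambda$, almost surely $Z_\Lambda>0$ and $\gamma_\Lambda(\cdot|\eta)$ is the conditional distribution of $\eta\cap\Lambda$ given $\F_{\Lambda^c}$.

As is customary for unbounded systems, we consider a growth condition at infinity. Let $G_n(\eta)$ be the supremum, over $|y|\leq n$, of $\mathrm{dist}(y,\eta)+\mathrm{Card}(\eta\cap B(y,1))$. We call a probability measure tempered if $G_n=n^{o(1)}$ almost surely. By the Borel-Cantelli lemma, this holds for a stationary process if $\mathrm{dist}(0,\eta)$ and $\mathrm{Card}(\eta\cap B(0,1))$ have moments of all orders.

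\subsection{Examples}

Below, $\beta$ is the inverse temperature. Patterns that are not in general position have probability zero under any Gibbs measure, and we set the finite part of $\psi$ to $0$ on them.

\medskip\noindent{\it Example 1}: In the plane, consider the energy $\beta\sum_T V(T)$, where $T$ runs over the Delaunay triangles. We share the energy of $T$ between its vertices in proportion to the angles $\theta_x(T)$, that is
\[\psi(x,\eta)=\beta\sum_{T\ni x}\frac{\theta_x(T)}{\pi}V(T).\]
The weights add up to $2$ whatever the degree of $x$, so $\psi$ is bounded if $V$ is. A potential on Delaunay edges is a special case, since each edge belongs to two triangles. Interactions between adjacent triangles are obtained with $k=2$.

\medskip\noindent{\it Example 2}: In any dimension, let $\psi(x,\eta)=\beta V(C_x-x)$, where $C_x$ is the Voronoi cell of $x$. If $V$ is a function of the volume, this is Ord's process. Other choices are the sum of squared deviations of the volume and the surface area from target values, as in tissue models, and the quantisation error $\int_{C_x}|y-x|^2dy$.

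\medskip\noindent{\it Example 3}: Let $\psi(x,\eta)=\frac\beta2\sum_y\phi(|x-y|)$, where $y$ runs over the neighbours of $x$ and $\phi\geq0$ is bounded and vanishes beyond $r_\phi$. This includes the Strauss model on the Delaunay graph.

\medskip\noindent{\it Example 4}: Given $\varepsilon\geq0$ and $\alpha,\kappa\in(0,\infty]$, consider the hardcore conditions
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\eta$ is $\varepsilon$-separated;
\item there is no empty ball with radius $\alpha$;
\item no two points $x,y$ of $\eta$ lie on the boundary of an empty ball with radius at least $\kappa|x-y|$.
\end{enumerate}
They are void for $\varepsilon=0$, $\alpha=\infty$ and $\kappa=\infty$, respectively. They can be added to any finite potential, by setting $\psi(x,\eta)=\infty$ when $x$ belongs to a pair violating (a) or (c), or lies on the boundary of an empty ball with radius at least $\alpha$. In the plane, (c) with $\kappa=1/(2\sin\theta_0)$ and $\theta_0<\pi/3$ means that all Delaunay angles exceed $\theta_0$. This is Model~1 of Dereudre and Lavancier (2011), here with a constant intensity. Their Model~2 combines (a) and (b) with the potential of Example~1, where $V$ is the perimeter and $\beta$ has either sign.

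\section{Uniqueness of the Gibbs measure}\label{sec:results}

\subsection{A criterion for uniqueness}

Our hypotheses involve three positive constants $b$, $\delta$ and $R$, and the typical spacing $z^{-1/d}$ of the Poisson process.
\begin{enumerate}[label={\bf(H\arabic*)},ref=H\arabic*]
\item\label{H1} $\psi\geq-b$.
\item\label{H2} $\psi(x,\eta)\leq b$ whenever $\rho(x,\eta)\leq Rz^{-1/d}$ and $\Nb_k(x,\eta)$ is $\delta z^{-1/d}$-separated.
\item\label{H3} There exist $\varepsilon\in[0,\delta z^{-1/d}]$, $\alpha\in(Rz^{-1/d},\infty]$ and $\kappa\in[R/\delta,\infty]$ such that the allowed configurations are exactly those satisfying (a), (b) and (c). Moreover there exist $M,p\geq0$ such that, for all allowed $\eta$ and all $x\in\eta$,
\[\psi(x,\eta)\leq M\big(\mathrm{Card}\,\Nb_k(x,\eta)+\rho(x,\eta)\big)^p.\]
\end{enumerate}
No smallness is required of $M$ and $p$. The potential may thus be very large on the patterns that are unusual for the Poisson process.

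\begin{theo}\label{main}
There exist $b,\delta,R>0$, depending only on $d$ and $k$, such that the following holds for any $z>0$ and any potential satisfying \eqref{H1}--\eqref{H3}.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item There is exactly one tempered Gibbs measure $P^*$. It is stationary and has a finite intensity.
\item If $p=0$ and $\kappa=\infty$, every stationary Gibbs measure with a finite intensity is equal to $P^*$.
\item If $\varepsilon>0$ and $\alpha<\infty$, then $P^*$ is the only Gibbs measure.
\end{enumerate}
\end{theo}

\noindent{\it Examples 1 and 2 (continued)}: If $|V|\leq1$ and $|\beta|\leq b/2$, then (i) and (ii) apply for all $z>0$. Assume more generally that $V$ is bounded from below and grows at most polynomially in the circumradius of the triangle, or in the diameter of the cell. Then for every $z$ there is $\beta_0(z)>0$ such that (i) applies for $0\leq\beta\leq\beta_0(z)$. This covers the perimeter, tissue and quantisation energies.

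\medskip\noindent{\it Example 3 (continued)}: If $zr_\phi^d\leq\delta^d$, then $\psi$ vanishes on the patterns considered in \eqref{H2}. So (i) applies for all $\beta\geq0$.

\medskip\noindent{\it Example 4 (continued)}: Model~1 has a unique tempered Gibbs measure, for all $z$, as soon as $\sin\theta_0\leq\delta/(2R)$. In Model~2 the perimeter can be truncated at $6\alpha$. This model therefore has a unique Gibbs measure if $0<\varepsilon\leq\delta/\sqrt z$, $R/\sqrt z<\alpha<\infty$ and $12\alpha|\beta|\leq b$.

\medskip
We have not tried to optimise the constants, and the theorem says nothing about phase transitions at low temperature. Hypothesis \eqref{H3} excludes potentials that blow up at short distances, and other hardcore conditions such as those of the third model of Dereudre and Lavancier (2011). Under \eqref{H1} and \eqref{H2} alone, we only prove that exactly one Gibbs measure has no infinite cluster of defects, see Proposition~\ref{finite}.

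\subsection{Mixing and asymptotic normality}

Write $\Lambda_t$ for the set of points within distance $t$ of $\Lambda$, and $|\Lambda_t|$ for its volume.

\begin{prop}\label{mixing}
In the setting of Theorem~\ref{main}, there exist $C,c>0$ such that, for any bounded Borel set $\Lambda$ and any $t>0$,
\[\E_{P^*}\Big[\sup_{F\in\F_\Lambda}\big|P^*(F|\F_{\Lambda_t^c})-P^*(F)\big|\Big]\leq C|\Lambda_1|e^{-ct}.\]
\end{prop}

The next result applies for instance to the number of cells with a given number of faces, or to the total length of the Delaunay edges.

\begin{prop}\label{clt}
Let $\varphi(x,\eta)$ be a measurable function of $\Nb_k(x,\eta)-x$ such that $|\varphi|$ is bounded by a polynomial in $\mathrm{Card}\,\Nb_k+\rho$. Let $S_n=\sum_{x\in\eta\cap[0,n]^d}\varphi(x,\eta)$. In the setting of Theorem~\ref{main}, $n^{-d/2}(S_n-\E S_n)$ converges in distribution under $P^*$ to a centred Gaussian law, possibly degenerate.
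\end{prop}

\newpage
\appendix
\setcounter{theo}{0}
\setcounter{equation}{0}
\renewcommand{\thetheo}{S\arabic{theo}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S-\arabic{section}}

\section*{Supplementary material}

Section~\ref{S1} introduces the defects and fixes the constants. Section~\ref{S2} deals with the Gibbs measures whose clusters of defects are finite, and Section~\ref{S3} excludes infinite clusters. The results of Section~\ref{sec:results} are deduced in Section~\ref{S4}. After a dilation, we assume throughout that $z=1$.

\section{Coarse graining}\label{S1}

We equip $\Z^d$ with the supremum distance. For $A\subset\Z^d$, we denote by $|A|$ its cardinality and by $A^t$ the set of sites within distance $t$ of $A$. We set $I_t=\{0\}^t$ and
\[a=\lceil4\sqrt d\rceil+1,\quad r=(k+1)a+1,\quad \Delta=(4r+1)^d,\quad \lambda=\frac1{4e^2\Delta^3},\quad u=(\lambda/8)^\Delta.\]
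Connectedness in $\Z^d$ always refers to the graph that joins two sites at distance at most $2r$. By walking around a spanning tree, we see that at most $\Delta^{2n}$ connected sets of $n$ sites contain a given site. A finite non-empty connected set is called a polymer. Summing over polymers, we get
\begin{equation}\label{sum}
\sum_{S\ni0}|S|e^{|S|}\lambda^{|S|}\leq\sum_{n\geq1}(e^2\Delta^2\lambda)^n\leq\frac1{2\Delta}.
\end{equation}

For $L>0$, let $Q_i=L(i+[0,1)^d)$, $Q_A=\bigcup_{i\in A}Q_i$ and $s=2\sqrt dL$. We write $N_i$ and $N_A$ for the numbers of points in $Q_i$ and $Q_A$, and we abbreviate $\Pi_{Q_A}$ and $\gamma_{Q_A}$ to $\Pi_A$ and $\gamma_A$. A site $i$ is shielded if all cubes of $\{i\}^a$ are non-empty. The following lemma says that a layer of non-empty cubes stops the interaction. It holds for any $L$.

\begin{lem}\label{screen}
Let $\eta,\eta'\in\Omega$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
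\item If the closure of an empty ball meets $Q_i$ and $i$ is shielded, then its radius is less than $s$ and its closure lies in $Q_{\{i\}^a}$.
\item If all cubes of $\{i\}^r$ are non-empty, then $\rho(x,\eta)\leq s$ and $\Nb_k(x,\eta)\subset Q_{\{i\}^r}$ for all $x\in\eta\cap Q_i$.
\end{enumerate}
Let further $A\neq\varnothing$, possibly infinite, be such that all cubes of $A^r\setminus A$ are non-empty for $\eta$.
\begin{enumerate}[label=(\roman*),itemsep=0pt,start=3]
\item If $\eta'=\eta$ outside $Q_A$, then $\Nb_k(x,\eta')=\Nb_k(x,\eta)$ for all $x\in\eta\setminus Q_{A^r}$.
\item If $\eta'=\eta$ on $Q_{A^r}$, then $\Nb_k(x,\eta')=\Nb_k(x,\eta)$ for all $x\in\eta\cap Q_A$.
\end{enumerate}
\end{lem}

\begin{proof}
Two points at distance at most $2s$ lie in cubes whose indices are at distance at most $a$. If the radius in (i) were at least $s$, the ball would contain a ball of radius $s$ centred within distance $s$ of a point of $Q_i$. The cube containing this centre would be empty, which is impossible. This gives (i). In (ii), all sites of $\{i\}^{ka}$ are shielded, so by induction $\Nb_j(x,\eta)\subset Q_{\{i\}^{ja}}$ for $j\leq k$, and the claim follows.

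For $y\in Q_i$, let $f(y)$ be the distance from $i$ to $A$. Along a segment, $f$ takes all integer values between its values at the endpoints. In both (iii) and (iv), the sites at distance $t$ from $A$ are shielded for $\eta$ and $\eta'$ when $a<t\leq r-a$. By (i), for such an integer $t$ and for either configuration, an empty ball whose closure meets both $\{f\leq t\}$ and $\{f\geq t\}$ has its closure in $\{t-a\leq f\leq t+a\}$.

For (iii), assume that $\Nb_j(x,\eta)=\Nb_j(x,\eta')\subset\{f\geq t\}$ with $t=r-(j+1)a$ and $j<k$. This is true for $j=0$. Any ball that is empty for one of the configurations and has a point of this set on its boundary has its closure in $\{f\geq t-a\}$. There $\eta=\eta'$, since $t-a\geq1$. So the assumption holds for $j+1$. For (iv), the same induction works with $\{f\leq t\}$ and $t=(j+1)a+1$, since $t+a\leq r$.
\end{proof}

We now fix $L\geq1$ such that $e^{-L^d}\leq u/2$. A cube is good if it is non-empty and its points are at distance more than $\delta$ from each other and from its complement. A point in a good cube is thus at distance more than $\delta$ from any other point. The other cubes, or their indices, are called defects, and a cluster is a connected component of the set of defects. By dominated convergence, we can fix $\delta\in(0,1/2)$ such that
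\begin{equation}\label{defect}
\int e^{2N_0}\,\1\{0\text{ is a defect}\}\,d\Pi_{\{0\}}\leq u.
\end{equation}
In particular, the Poisson probability $q$ that a cube is good is at least $1/2$. Let $K\geq1$ bound the number of points in a good cube. The remaining constants of Theorem~\ref{main} are defined by
\[R=s,\qquad e^{2bK}=1+\lambda/8.\]
Note that $b\leq1$, $2bK\Delta\leq1/2$ and $R/\delta\geq4$.

A site $i$ is clean if all cubes of $\{i\}^r$ are good. Let $h_i(\eta)=\sum_{x\in\eta\cap Q_i}\psi(x,\eta)$. By \eqref{H1}, \eqref{H2} and Lemma~\ref{screen}(ii),
\begin{equation}\label{clean}
h_i\geq-bN_i\ \text{ for all } i,\qquad |h_i|\leq bK\ \text{ if $i$ is clean}.
\end{equation}

\section{Gibbs measures with finite clusters}\label{S2}

\begin{prop}\label{finite}
Under \eqref{H1} and \eqref{H2}, there is exactly one Gibbs measure $P^*$ under which all clusters are almost surely finite. It is tempered.
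\end{prop}

\subsection{A polymer representation}

Call $(D,\eta)$ regular if $D\subset\Z^d$ is finite, $\eta$ is allowed and all cubes of $D^{2r}\setminus D$ are good. By Lemma~\ref{screen}(iii), the density of $\gamma_D(\cdot|\eta)$ is then proportional to
\[\prod_{i\in D^r}e^{bK-h_i}=\prod_{i\in D^r}(c_i+g_i),\qquad\text{where }c_i=\1\{i\text{ is clean}\},\quad g_i=e^{bK-h_i}-c_i.\]
By \eqref{clean}, $g_i\geq0$. Moreover $g_i\leq\lambda/8$ if $i$ is clean, $g_i\leq2$ if $Q_i$ is good, and $g_i\leq2e^{N_i}$ in all cases.

Two polymers are compatible if their distance exceeds $2r$. For a polymer $S$, let $S^\circ=\{j:\{j\}^r\subset S\}$ and
\[F_S=\1\{\text{all cubes of }S^r\setminus S^\circ\text{ are good}\}\prod_{i\in S}g_i.\]
By Lemma~\ref{screen}(iv), $F_S$ only depends on the points in $Q_{S^r}$. For $S\subset D^r$, we set
\[w(S)=q^{-|S^r\cap D|}\int F_S\,d\Pi_{S^r\cap D},\]
where the points outside $Q_D$ are those of $\eta$. We set $w(S)=0$ for the other polymers. If $w(S)>0$, let $\nu_S$ be the probability proportional to $F_S\,d\Pi_{S^r\cap D}$. When $S^r\subset D$, neither $w(S)$ nor $\nu_S$ depends on $(D,\eta)$, and we denote them by $w^*(S)$ and $\nu_S^*$.

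\begin{lem}\label{poly}
Let $(D,\eta)$ be regular. A sample of $\gamma_D(\cdot|\eta)$ is obtained as follows. Draw a family of pairwise compatible polymers with probability proportional to $\prod w(S)$. Then, independently, fill $Q_{S^r\cap D}$ according to $\nu_S$ for each $S$ in the family, and fill every other cube of $D$ with a Poisson process conditioned to be good. Moreover,
\begin{equation}\label{weight}
w(S)\leq w(S)\int\prod_{j\in S\text{ defect}}e^{N_j}\,d\nu_S\leq\lambda^{|S|}.
\end{equation}
\end{lem}

\begin{proof}
Expand the density as $\sum_{E\subset D^r}\prod_{i\in E}g_i\prod_{i\in D^r\setminus E}c_i$. The last product equals $1$ if and only if $\{j\}^r\subset E$ for every defect $j\in D$. Let $S_1,\dots,S_l$ be the components of $E$. Since $\{j\}^r$ is connected, the term indexed by $E$ equals
\[F_{S_1}\cdots F_{S_l}\,\1\{\text{all cubes of }D\setminus E^r\text{ are good}\}.\]
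The sets $S_1^r,\dots,S_l^r$ are disjoint, so the factors are independent under $\Pi_D$, and the integral of this term is $q^{|D|}w(S_1)\cdots w(S_l)$. This proves the representation. The term $E=\varnothing$ shows that the normalising constant is positive.

For \eqref{weight}, we sum over the set $J\subset S^\circ\cap D$ of defects in $S^r$. At most $\Delta|J|$ sites of $S$ are not clean, so
\[F_S\leq 2^{|S|}(\lambda/8)^{(|S|-\Delta|J|)_+}\prod_{j\in J}e^{N_j}.\]
By \eqref{defect}, the contribution of $J$ is at most $2^{|S|}(\lambda/8)^{(|S|-\Delta|J|)_+}(u/q)^{|J|}\leq(\lambda/2)^{|S|}$. There are at most $2^{|S|}$ sets $J$.
\end{proof}

\subsection{A coupling of birth-death processes}

We realise all these distributions on one probability space, following Fern\'andez et al.\ (2001). For each polymer $S$, attempts with support $S$ are born at the times of a Poisson process on $\R$ with rate $\lambda^{|S|}$. Each attempt has a lifetime, exponential with mean $1$, and two uniform marks in $[0,1]$. All these variables are independent. The parents of an attempt are the older attempts that are alive at its birth and whose support is incompatible with its own. The clan of a finite set $A\subset\Z^d$ consists of the attempts alive at time $0$ with a support within distance $2r$ of $A$, together with all their ancestors.

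\begin{lem}\label{clan}
Almost surely, all clans are finite and every attempt has finitely many ancestors. The probability that the clan of $A$ contains a support $S$ with $S^r\not\subset A^t$ is at most $2|A|e^{-t/(2r)}$.
\end{lem}

\begin{proof}
Consider the chains of $l$ attempts in which the first one is alive at time $0$ within distance $2r$ of $A$, and each of the others is a parent of the previous one. Denote their supports by $S_1,\dots,S_l$. By the multivariate Mecke formula (Last and Penrose, 2017, Theorem 4.4), in which every time integral equals $1$,
\[\E\sum_{\text{chains}}e^{|S_1|+\dots+|S_l|}=\sum_{S_1,\dots,S_l}\prod_{j=1}^l(e\lambda)^{|S_j|},\]
where $S_j$ is within distance $2r$ of $S_{j-1}$ and $S_0=A$. By \eqref{sum}, the sum of $|S_j|(e\lambda)^{|S_j|}$ over $S_j$ is at most $|S_{j-1}|/2$. So the above expectation is at most $2^{-l}|A|$, and clans are finite. The same holds at all rational times, and each attempt is alive at one of them. Finally, $S_l^r\not\subset A^t$ implies $r+2r(|S_1|+\dots+|S_l|)>t$. We conclude by the Markov inequality and a summation over $l$.
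\end{proof}

Given weights $w(S)\leq\lambda^{|S|}$, we accept an attempt if its first mark is less than $w(S)\lambda^{-|S|}$ and none of its parents is accepted. By Lemma~\ref{clan}, this recursion terminates. The supports of the living accepted attempts form a stationary birth-death process. In this process, $S$ is born at rate $w(S)$ when it is compatible with the current family, and dies at rate $1$. For the weights of a regular pair $(D,\eta)$, it is a finite Markov chain that reaches the empty family from any state, so it has a single stationary distribution. By detailed balance, this is the distribution of Lemma~\ref{poly}.

We take the family at time $0$ and use the second marks to sample the laws $\nu_S$. For the other cubes, we use a common independent sequence of good fillings. This yields a sample of $\gamma_D(\cdot|\eta)$. We define $P^*$ as the law of the same construction in the whole space, with $w^*$ and $\nu^*$. If $A^t\subset D$, the two samples agree on $Q_A$ outside the event of Lemma~\ref{clan}. Therefore, for any regular $(D,\eta)$ with $A^t\subset D$,
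\begin{equation}\label{tv}
\sup_{F\in\F_{Q_A}}|\gamma_D(F|\eta)-P^*(F)|\leq2|A|e^{-t/(2r)}.
\end{equation}

\subsection{Proof of Proposition~\ref{finite}}

\paragraph{Tail bounds.} In the construction of $P^*$, every cluster lies in a single polymer of the family, and $S$ belongs to the family with probability at most $w^*(S)$. From \eqref{sum} and \eqref{weight}, for any $i$ and $n\geq1$,
\begin{equation}\label{tails}
P^*(i\text{ lies in a cluster with at least $n$ sites})\leq e^{-n},\qquad \E_{P^*}e^{N_i}\leq e^K+1.
\end{equation}
If an empty ball with radius $\varrho>s$ is centred in $Q_i$, then $i$ lies in a cluster with at least $(\varrho-s)/L$ sites. By the Borel-Cantelli lemma, $G_n=O(\log n)$ almost surely. So $P^*$ is carried by $\Omega$ and is tempered. A site outside the polymers is clean, and a site $i$ inside a polymer satisfies $g_i>0$. In both cases $h_i<\infty$, so the configuration is allowed.

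\paragraph{Gibbs property.} Let $\Lambda\subset Q_{I_m}$. Let $E_n\in\F_{\Lambda^c}$ be the event that there is a set $A\supset I_m$ with $A^{2r}\subset I_n$ such that all cubes of $A^{2r}\setminus A$ are good. Taking for $A$ the union of $I_m$ and of the clusters that meet $I_{m+2r}$, we see that $P^*(E_n)\uparrow1$. On $E_n$, the density of $\gamma_\Lambda$ is proportional to $\exp(-\sum_{i\in A^r}h_i)$ by Lemma~\ref{screen}(iii). It only depends on the points in $Q_{I_n}$, by Lemma~\ref{screen}(iv) applied to $A^r$.

Let $G$ be a bounded local function. Set $\gamma_\Lambda G(\eta)=\int G(\zeta\eta)\gamma_\Lambda(d\zeta|\eta)$, with the value $0$ if $Z_\Lambda(\eta)=0$. On allowed configurations, $\1_{E_n}(G-\gamma_\Lambda G)$ thus coincides with a bounded local function. Fix $\eta_0$ with only good cubes, which is allowed by \eqref{clean}. For $D\supset I_n$, this local function has mean zero under $\gamma_D(\cdot|\eta_0)$, by Fubini's theorem. By \eqref{tv}, it has mean zero under $P^*$. Letting $n\to\infty$ gives $\E_{P^*}G=\E_{P^*}\gamma_\Lambda G$. The case $G=1$ shows that $Z_\Lambda>0$ almost surely, so $P^*$ is a Gibbs measure.

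\paragraph{Uniqueness.} Let $P$ be a Gibbs measure, and let $A$ and $W\supset A^t$ be finite. Let $X$ be the union of the clusters that meet $W^c$, and set $D=W\setminus X^{2r}$. A defect outside $D$ belongs to $W^c$ or to $X^{2r}$, hence to $X$. It is therefore at distance more than $2r$ from $D$, so $(D,\eta)$ is regular. Modifying $\eta$ in $Q_D$ does not change $X$, so $\{D=D_0\}\in\F_{Q_{D_0}^c}$ for each $D_0\subset W$. Applying the Gibbs property in $Q_{D_0}$ on this event, and then \eqref{tv}, we obtain
\begin{equation}\label{stop}
\E_P\sup_{F\in\F_{Q_A}}\big|P(F|\F_{Q_W^c})-P^*(F)\big|\leq2|A|e^{-t/(2r)}+P(\text{a cluster meets }A^{t+2r}\text{ and }W^c).
\end{equation}
If all clusters are finite under $P$, we let $W\uparrow\Z^d$ and then $t\to\infty$. This gives $P=P^*$.\qed

\section{Absence of infinite clusters}\label{S3}

\begin{prop}\label{noinf}
Assume \eqref{H1}--\eqref{H3} and let $P$ be a Gibbs measure. Suppose that either
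\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item $P$ is tempered, or
\item $p=0$, $\kappa=\infty$, and $P$ is stationary with a finite intensity.
\end{enumerate}
Then all clusters are finite, $P$-almost surely.
\end{prop}

\subsection{Two lemmas}

The surgery replaces the points in a set $\Gamma$ of defects by good fillings, and then adds a finite set $\chi$ of points in a region $Q_U$. Let $\Gamma,U\subset\Z^d$ be finite. Denote by $\Pi^g_\Gamma$ the law $\Pi_\Gamma$ conditioned on all cubes being good. Let $\Lb_U$ be the measure on finite subsets of $Q_U$ defined by
\[\int G\,d\Lb_U=G(\varnothing)+\sum_{j\geq1}\frac1{j!}\int_{Q_U^j}G(\{x_1,\dots,x_j\})\,dx_1\dots dx_j.\]
For $\eta$ allowed, write $\eta'=\zeta'\cup(\eta\setminus Q_\Gamma)$, $\eta''=\eta'\cup\chi$ and
\[\Phi(\eta)=\iint 2^{-N_U(\eta'')}e^{-H(\eta''|\eta)}\,\Lb_U(d\chi)\,\Pi^g_\Gamma(d\zeta').\]
We say that $(\Gamma,U)$ is removable in $\eta$ if all sites of $\Gamma$ are defects and $\Phi(\eta)\geq e^{-|\Gamma|-N_\Gamma(\eta)}$.

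\begin{lem}\label{peierls}
For any Gibbs measure $P$, $P((\Gamma,U)\text{ is removable})\leq(2eu)^{|\Gamma|}$.
\end{lem}

\begin{proof}
Condition on the points outside $Q_{\Gamma\cup U}$, and let $f$ be the density of the Gibbs distribution with respect to $\Pi_{\Gamma\cup U}$. Write $\zeta$ and $\xi$ for the points of $\eta$ in $Q_\Gamma$ and $Q_{U\setminus\Gamma}$. Whenever $f(\zeta\cup\xi)>0$, we have $f(\zeta\cup\xi)e^{-H(\eta''|\eta)}=f(\zeta'\cup\xi\cup\chi)$, which does not depend on $\zeta$. Integrating over $\zeta$ with \eqref{defect}, and using $\Pi^g_\Gamma\leq q^{-|\Gamma|}\Pi_\Gamma$, we see that the conditional expectation of $\1\{\text{all sites of $\Gamma$ are defects}\}e^{N_\Gamma}\Phi$ is at most
\[(u/q)^{|\Gamma|}\iint2^{-N_U(\omega\cup\chi)}f(\omega\cup\chi)\,\Lb_U(d\chi)\,\Pi_{\Gamma\cup U}(d\omega).\]
By the Mecke formula, the double integral equals $\int\sum_{\chi\subset\omega\cap Q_U}2^{-N_U(\omega)}f(\omega)\,\Pi_{\Gamma\cup U}(d\omega)=1$. The Markov inequality concludes.
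\end{proof}

\begin{lem}\label{sep}
Let $\eta\in\Omega$ satisfy (c) with $1\leq\kappa<\infty$. For distinct $x,x'\in\eta$, we have $|x-x'|\geq(4\kappa+1)^{-N}$, where $N=\mathrm{Card}(\eta\cap B(x,1))$.
\end{lem}

\begin{proof}
It suffices to show that, for any $t\geq|x-x'|$, some point of $\eta$ is at a distance from $x$ in $(t,(4\kappa+1)t]$. Let $\xi$ be the set of points of $\eta$ within distance $t$ of $x$, let $\varrho=2\kappa t$ and let $O=\bigcup_{y\in\xi}B(y,\varrho)$. All these balls contain $x$, so $\partial O$ is a continuous radial graph over the sphere and is connected. It is covered by the closed sets $\partial O\cap\partial B(y,\varrho)$, $y\in\xi$. At least two of them are non-empty, namely those of the endpoints of a diameter of $\xi$. Hence two of them, indexed by $y\neq y'$, share a point $v$. The ball $B(v,\varrho)$ avoids $\xi$, has $y$ and $y'$ on its boundary, and $\varrho\geq\kappa|y-y'|$. By (c) it contains a point of $\eta$, which is as required.
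\end{proof}

\subsection{Proof of Proposition~\ref{noinf}}

Let $\mathcal G_n$ be the family of sets $\Gamma\subset I_{n+r}$ with $|\Gamma|\geq\sqrt n$ and with at most $n^{-1/4}|\Gamma|$ components. To $\Gamma\in\mathcal G_n$ we associate $U=\varnothing$ if $\kappa=\infty$. Otherwise $U$ is the set of sites within distance $n^{1/(8d)}$ of $\Gamma\setminus I_{n-r}$. A set of $\mathcal G_n$ with $g$ sites is described by the sizes of its components, one site in each of them, and their shapes. For $n$ large, the number of such sets is at most
\[2^g\,|I_{n+r}|^{n^{-1/4}g}\,\Delta^{2g}\leq(4\Delta^2)^g.\]
Since $8e\Delta^2u\leq1/2$, Lemma~\ref{peierls} and the Borel-Cantelli lemma show that
\begin{equation}\label{bc}
\text{almost surely, for $n$ large, no pair $(\Gamma,U)$ with $\Gamma\in\mathcal G_n$ is removable.}
\end{equation}

Let $\mathcal C$ be the union of the infinite clusters of $\eta$. For almost every $\eta$ with $\mathcal C\neq\varnothing$, we shall contradict \eqref{bc}. Set $V(t)=|\mathcal C\cap I_t|$ and
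\[\Gamma=(\mathcal C\cap I_n)\cup\{i\in\mathcal C\cap I_{n+r}:N_i=0\},\qquad Y=\Gamma\setminus I_{n-\sqrt n}.\]
The asymptotic estimates below hold for this fixed $\eta$, uniformly in the good filling $\zeta'$.

\paragraph{Step 1: choice of the cut.} In case (A), we restrict $n$ to the integers such that
\begin{equation}\label{cut}
V(n+\sqrt n)-V(n-\sqrt n)\leq n^{-1/4}V(n).
\end{equation}
There are infinitely many of them. Otherwise, taking $n=4j^2$, the function $V$ would grow by a factor at least $1+(2j)^{-1/2}$ on each of the disjoint intervals $[4j^2-2j,4j^2+2j]$ with $j$ large. This contradicts $V(t)\leq(2t+1)^d$. By \eqref{cut}, $|Y|\leq n^{-1/4}V(n)$ for $n$ large. In case (B), the ergodic theorem shows that $V(n)/n^d$ has a positive limit, almost surely on $\{\mathcal C\neq\varnothing\}$, and we keep all $n$.

Since the clusters of $\mathcal C$ are infinite, $V$ grows at least linearly and every component of $\Gamma$ has a site outside $I_{n-2r}$. The number of components is thus at most $|Y|$ in case (A), and $O(n^{d-1})$ in case (B). As $|\Gamma|\geq V(n)$, we get $\Gamma\in\mathcal G_n$ for $n$ large.

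We also need a coarse grid. Let $m$ be the least integer such that all cubes of the grid with side $mL$ that lie in $Q_{I_{2n}}$ are non-empty. In case (A), $m=n^{o(1)}$ and $\max_{i\in I_{3n}}N_i\leq n^{o(1)}$. In case (B), the spatial ergodic theorem (Nguyen and Zessin, 1979) shows that $n^{-d}\mathrm{Card}(\eta\cap nJ)\to\iota|J|$ for all rectangles $J$ with rational corners, where $0<\iota<\infty$ almost surely. Hence $m=o(n)$, and any layer of width $o(n)$ around the boundary of $Q_{I_n}$ contains $o(n^d)$ points. A cube that is non-empty for $\eta$ remains so for $\eta'$ and $\eta''$. We may therefore apply Lemma~\ref{screen} on the coarse grid to these three configurations, anywhere in $Q_{I_{3n/2}}$, with $ms$ in place of $s$.

\paragraph{Step 2: the filling.} Any defect within distance $2r$ of $\mathcal C$ belongs to $\mathcal C$. Consequently,
\begin{equation}\label{inner}
\text{all sites of }\mathcal C^r\cap I_{n-r}\text{ are clean for }\eta'.
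\end{equation}
The configuration $\eta'$ satisfies (a), because $\varepsilon\leq\delta$. It also satisfies (b). Indeed, an empty ball with radius $\alpha$ would contain a removed point of $\eta$, lying in some $Q_i$ with $i\in\mathcal C\cap I_n$. All empty cubes of $\{i\}^r$ belong to $\Gamma$ and have been filled. So $i$ is shielded for $\eta'$, which contradicts $\alpha>s$. If $\kappa=\infty$, then $\eta'$ is allowed, we take $\chi=\varnothing$ and we skip the next step.

\paragraph{Step 3: refinement.} Let $\kappa<\infty$, so that we are in case (A), and recall that $\kappa\geq s/\delta\geq4$. We call a root any pair of points that violates (c) in $\eta'$. Since $\eta$ satisfies (c), the closure of the corresponding ball meets $Q_i$ for some $i\in\Gamma$, and its radius is then less than $ms$. If $i\in I_{n-r}$, then by \eqref{inner} and Lemma~\ref{screen}(i) the radius is less than $s$ and the two points are more than $\delta$ apart, which is not a violation. So all roots lie within distance $2ms$ of $Q_{\Gamma\setminus I_{n-r}}$. There are at most $n^{o(1)}$ roots within this distance of a given cube. By Lemma~\ref{sep} applied to $\eta$, and since the new points are at distance more than $\delta$ from all others, their lengths are at least $\exp(-n^{o(1)})$.

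As long as (c) fails, we choose a violating ball, with radius $\varrho$ and boundary points $y,y'$ such that $\varrho\geq\kappa|y-y'|$. We then add a point $x$, drawn uniformly in the concentric ball of radius $r_x=\varrho/2$. The choice can be made measurably, since the centre may be taken among the Voronoi vertices. The point $x$ is at distance more than $r_x$ from all earlier points, and within $3r_x$ of $y$ and $y'$.

If $y,y'\in\eta'$, then $\{y,y'\}$ is a root, and we attach $x$ to it. Otherwise, let $y$ be the more recently added of the two points, and attach $x$ to the root of $y$. In this case $r_y\leq|y-y'|\leq\varrho/\kappa\leq r_x/2$. By induction, if $x$ is attached to a root of length $\ell$, then
\[2\ell\leq r_x\leq ms/2\qquad\text{and $x$ is within $6r_x$ of both points of the root.}\]
For the upper bound on $r_x$, note that $y$ is within $3ms$ of the root, so that Lemma~\ref{screen}(i) applies on the coarse grid.

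The points attached to a given root and satisfying $t\leq r_x<2t$ are $t$-separated and lie within $12t$ of a fixed point. There are at most $25^d$ of them. Summing over dyadic values of $t$, at most $n^{o(1)}$ points are attached to each root. The procedure therefore stops, after a number of steps bounded by a deterministic $j_0\leq n^{o(1)}|Y|$. Its output $\chi$ has the following properties:
\begin{itemize}[itemsep=0pt]
\item $\chi$ lies within distance $5ms$ of $Q_{\Gamma\setminus I_{n-r}}$, hence in $Q_U$ for $n$ large;
\item $\chi$ has at most $n^{o(1)}$ points in each cube;
\item $\eta''=\eta'\cup\chi$ is allowed.
\end{itemize}
For the last one, (c) holds by construction, (b) is preserved when points are added, and (a) holds because $r_x\geq2\ell>\varepsilon$.

Let $\mathcal X$ be the set of all $\chi$ with these properties. Each point is drawn with a density at most $1/v$, where $1\geq v\geq\exp(-n^{o(1)})$. Summing over the possible numbers of steps gives $1\leq v^{-j_0}j_0!\,\Lb_U(\mathcal X)$. Using \eqref{cut}, we deduce that
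\begin{equation}\label{entropy}
\Lb_U(\mathcal X)\geq e^{-n^{o(1)}|Y|}=e^{-o(V(n))},\qquad N_U(\eta'')\leq n^{1/8+o(1)}|Y|=o(V(n))\ \text{ for }\chi\in\mathcal X.
\end{equation}
For $\kappa=\infty$ we set $\mathcal X=\{\varnothing\}$, so that $\Lb_U(\mathcal X)=1$ and $N_U=0$.

\paragraph{Step 4: the energy.} Let $\chi\in\mathcal X$. Let $T$ be the set of points of $\eta''$ that either are new or do not have the same $\Nb_k$ as in $\eta$. By \eqref{H1},
\begin{equation}\label{energy}
H(\eta''|\eta)\leq bN_\Gamma(\eta)+\sum_{x\in T}\big(\psi(x,\eta'')+b\big).
\end{equation}
Let $\Gamma_\chi$ be the set of indices of the cubes that meet $\chi$, and let $m'=(r+1)m$. By Lemma~\ref{screen}(iii) on the coarse grid, $T$ lies in the cubes of $(\Gamma\cup\Gamma_\chi)^{m'}$.

Consider first a point of $T$ in a cube of $I_{n-r}\setminus\Gamma_\chi^{m'}$. By the same lemma, it has the same $\Nb_k$ in $\eta'$ and $\eta''$. By Lemma~\ref{screen}(iii) on the fine grid with $A=\mathcal C$, its cube belongs to $\mathcal C^r$. There are at most $\Delta V(n)$ sites in $\mathcal C^r\cap I_{n-r}$, and they are clean for $\eta'$ by \eqref{inner}. These points thus contribute at most $2bK\Delta V(n)\leq V(n)/2$ to the sum in \eqref{energy}.

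In case (A), the other points of $T$ lie within distance $n^{o(1)}$ of $Q_Y$, so there are at most $n^{o(1)}|Y|$ of them. For each of them, $\mathrm{Card}\,\Nb_k+\rho\leq n^{o(1)}$ in $\eta''$, by Lemma~\ref{screen}(ii) on the coarse grid. By \eqref{H3} and \eqref{cut}, they contribute $o(V(n))$. In case (B), they lie in the cubes of $I_{n+r+m'}\setminus I_{n-r}$, which contain $o(n^d)$ points of $\eta'$. Each contributes at most $M+b$, so the total is again $o(V(n))$.

Combining this with \eqref{entropy} and $b\leq1$, we obtain for infinitely many $n$
\[\Phi(\eta)\geq\exp\big(-N_\Gamma(\eta)-V(n)/2-o(V(n))\big)\geq\exp\big(-N_\Gamma(\eta)-|\Gamma|\big).\]
So $(\Gamma,U)$ is removable, in contradiction with \eqref{bc}.\qed

\section{Proofs of the results of Section~\ref{sec:results}}\label{S4}

\subsection{Proof of Theorem~\ref{main}}

By Propositions~\ref{finite} and~\ref{noinf}, $P^*$ is the only tempered Gibbs measure, and (ii) holds. Any translate of $P^*$ is a tempered Gibbs measure, so $P^*$ is stationary. Its intensity is finite by \eqref{tails}. If $\varepsilon>0$ and $\alpha<\infty$, then $G_n$ is bounded on allowed configurations, so that (iii) follows from (i).\qed

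\subsection{Proof of Proposition~\ref{mixing}}

Let $A$ be the set of indices of the cubes that meet $\Lambda$, so that $|A|\leq C|\Lambda_1|$. We apply \eqref{stop} with $P=P^*$ and $W=A^{2t}$. A cluster that meets $A^{t+2r}$ and $W^c$ has at least $t/(2r)-1$ sites. By \eqref{tails}, the right-hand side of \eqref{stop} is at most $(2|A|+e|A^{t+2r}|)e^{-t/(2r)}$. The claim follows since $Q_W\subset\Lambda_{(2t+1)\sqrt dL}$.\qed

\subsection{Proof of Proposition~\ref{clt}}

Let $Y_i=\sum_{x\in\eta\cap Q_i}\varphi(x,\eta)$. Let $m$ be the least integer such that the cubes indexed by $I_r$ in the grid with side $mL$ are all non-empty. By \eqref{tails}, $m$ and the $N_i$ have exponential tails. By Lemma~\ref{screen}(ii) and H\"older's inequality, $Y_0$ has moments of all orders.

In the construction of $P^*$, let $\mathcal H_t$ be the $\sigma$-algebra generated by the attempts with support in $I_t$ and by the good fillings of the cubes of $I_t$. Outside an event of probability at most $Ce^{-ct}$, the clusters that meet $I_{2r}$ lie in $I_{t/3}$ and the clan of $I_{t/2}$ lies in $I_t$. In this case, by Lemma~\ref{screen}(iv), $Y_0$ coincides with a fixed $\mathcal H_t$-measurable variable. Truncating this variable at $\pm e^{ct/4}$, we get $\|Y_0-\E(Y_0|\mathcal H_t)\|_2\leq C'e^{-ct/4}$.

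Taking successive differences in $t$ and translating, we can write $Y_i-\E Y_i=\sum_{t\geq1}Y_{i,t}$. Here $(Y_{i,t})_i$ is a centred, stationary and $2t$-dependent field, and $\|Y_{0,t}\|_2$ decays exponentially in $t$. Its sum over a finite set $A$ has $L^2$ norm at most $(4t+1)^{d/2}|A|^{1/2}\|Y_{0,t}\|_2$. Hence the terms with $t>t_0$ are negligible as $t_0\to\infty$, uniformly in $n$. The same bound shows that the cubes cut by the boundary of $[0,n]^d$ contribute a variance $O(n^{d-1})$. The result follows from the central limit theorem for stationary fields with a finite range of dependence, applied to $\sum_{t\leq t_0}Y_{i,t}$.\qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Adams, S. and M. Eyers (2016). Phase transitions in Delaunay Potts models. {\it J. Stat. Phys.} 162.
\item Adams, S. and M. Eyers (2019). The Widom-Rowlinson model on the Delaunay graph. {\it Electron. J. Probab.} 24.
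\item Adams, S. and S. Horrigan (2021). Phase transition for Gibbs Delaunay tessellations with geometric hardcore conditions. arXiv:2104.05108.
\item Baddeley, A. and J. M{\o}ller (1989). Nearest-neighbour Markov point processes and random sets. {\it Int. Stat. Rev.} 57, 89--121.
\item Bertin, E., J.-M. Billiot and R. Drouilhet (1999). Existence of ``nearest-neighbour'' spatial Gibbs models. {\it Adv. Appl. Probab.} 31, 895--909.
\item Bertin, E., J.-M. Billiot and R. Drouilhet (2004). Phase transition in the nearest-neighbor continuum Potts model. {\it J. Stat. Phys.} 114, 79--100.
\item Betsch, S. and G. Last (2023). On the uniqueness of Gibbs distributions with a non-negative and subcritical pair potential. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 59.
\item Chew, L. P. (1997). Guaranteed-quality Delaunay meshing in 3D. In {\it Proc. 13th Symposium on Computational Geometry}, 391--393.
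\item Dereudre, D. (2008). Gibbs Delaunay tessellations with geometric hardcore conditions. {\it J. Stat. Phys.} 131, 127--151.
\item Dereudre, D., R. Drouilhet and H.-O. Georgii (2012). Existence of Gibbsian point processes with geometry-dependent interactions. {\it Probab. Theory Related Fields} 153, 643--670.
\item Dereudre, D. and H.-O. Georgii (2009). Variational characterisation of Gibbs measures with Delaunay triangle interaction. {\it Electron. J. Probab.} 14, 2438--2462.
\item Dereudre, D. and F. Lavancier (2011). Practical simulation and estimation for Gibbs Delaunay-Voronoi tessellations with geometric hardcore interaction. {\it Comput. Statist. Data Anal.} 55, 498--519.
\item Dobrushin, R. L. and E. A. Pechersky (1983). A criterion of the uniqueness of Gibbsian fields in the non-compact case. In {\it Lecture Notes in Math.} 1021. Springer.
\item Farhadifar, R., J.-C. R\"oper, B. Aigouy, S. Eaton and F. J\"ulicher (2007). The influence of cell mechanics, cell-cell interactions, and proliferation on epithelial packing. {\it Curr. Biol.} 17, 2095--2104.
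\item Fern\'andez, R., P. A. Ferrari and N. L. Garcia (2001). Loss network representation of Peierls contours. {\it Ann. Probab.} 29, 902--937.
\item G\"obel, A., M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller (2026). Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.
\item Hirsch, C., M. Otto and A. M. Svane (2026). Normal and Poisson approximation for Gibbs point processes with pair potentials. arXiv:2601.18695.
\item Hofer-Temmel, C. and P. Houdebert (2019). Disagreement percolation for Gibbs ball models. {\it Stochastic Process. Appl.} 129.
\item Last, G. and M. Penrose (2017). {\it Lectures on the Poisson Process}. Cambridge University Press.
\item Michelen, M. and W. Perkins (2023). Analyticity for classical gasses via recursion. {\it Comm. Math. Phys.} 399.
\item Nguyen, X. X. and H. Zessin (1979). Ergodic theorems for spatial processes. {\it Z. Wahrsch. Verw. Gebiete} 48, 133--158.
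\item Preston, C. (1975). Spatial birth-and-death processes. {\it Bull. Int. Statist. Inst.} 46, 371--391.
\item Ripley, B. D. (1977). Modelling spatial patterns (with discussion). {\it J. R. Stat. Soc. B} 39, 172--212.
\item Ruelle, D. (1969). {\it Statistical Mechanics: Rigorous Results}. Benjamin.
\item Ruppert, J. (1995). A Delaunay refinement algorithm for quality 2-dimensional mesh generation. {\it J. Algorithms} 18, 548--585.
\end{list}

\end{document}
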